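\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\T}{\mathcal T}\newcommand{\I}{\mathcal I}\newcommand{\X}{\mathcal X}
\newcommand{\cC}{\mathcal C}\newcommand{\G}{\mathcal G}\newcommand{\W}{\mathcal W}
\newcommand{\Z}{\mathcal Z}\newcommand{\M}{\mathcal M}\newcommand{\N}{\mathcal N}
\newcommand{\cR}{\mathcal R}\newcommand{\cH}{\mathcal H}\newcommand{\cE}{\mathcal E}
\newcommand{\PT}{P_{\mathbb T}}\newcommand{\E}{\mathbb E}\newcommand{\bP}{\mathbb P}
\newcommand{\R}{\mathbb R}\newcommand{\one}{\mathbf 1}\newcommand{\eps}{\varepsilon}
\newcommand{\vs}{\vartheta^\star}\newcommand{\Id}{\mathrm{Id}}\newcommand{\Rem}{\mathrm{Rem}}
\newcommand{\nF}[1]{\|#1\|_{\rm F}}\newcommand{\nw}[1]{\|#1\|_{\rm w}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newtheorem{Theorem}{Theorem}\newtheorem{Lemma}{Lemma}\newtheorem{Corollary}{Corollary}
\newtheorem{Proposition}{Proposition}\newtheorem{Assumption}{Assumption}
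\theoremstyle{definition}\newtheorem{Algorithm}{Algorithm}

\title{Inference for Arbitrary Linear Forms in Tensor Completion:\\
Local Minimax Rates and Efficiency at the Statistical Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
This paper studies inference for a linear form of a low Tucker rank tensor from noisy, randomly sampled entries. Ma and Xia attained the Cram\'er--Rao variance near the statistical threshold for linear forms that are sparse and satisfy an alignment condition, given an entrywise accurate initialization. We remove these three requirements and the logarithmic losses. For every linear form, the local minimax error is of order $s+\rho$, where $s$ is the Cram\'er--Rao standard deviation and $\rho$ is an explicit curvature term. A single cross-fitted estimator attains this rate for all forms. It is asymptotically normal and efficient when $\rho=o(s)$, and otherwise no estimator has the efficient limit locally uniformly. The signal need only exceed the minimax estimation error. The required sample size is of order $d\log(2+\min\{d,\gamma\})$, where $d$ is the largest dimension and $\gamma$ is the entrywise signal-to-noise ratio, and this order is necessary.
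\end{abstract}

\section{Introduction}

\subsection{Background on inference in tensor completion}

Tensor completion recovers a low-rank array $\T\in\R^{d_1\times\cdots\times d_m}$ from $n$ noisy entries. In applications one often wants a confidence interval for a linear form $\theta=\ip{\T}{\I}$. The loading tensor $\I$ may select one entry, but it may also be dense, as for a population average or a contrast between two large groups.

Let $d=\max_jd_j$ and $d^*=\prod_jd_j$. Let $\sigma^2$ be the noise variance, $\lambda$ the smallest nonzero singular value of the unfoldings of $\T$, and $\PT$ the projection onto the tangent space of the low-rank manifold at $\T$. Put
\begin{equation}\label{eq:par}
\tau=\sigma\sqrt{\frac{d^*}{n}},\qquad \eps=\frac{\tau\sqrt d}{\lambda},\qquad
\gamma=\frac{\lambda}{\sigma\sqrt{d^*}},\qquad s=\tau\nF{\PT\I}.
\end{equation}
Thus $\eps$ is the minimax Frobenius error relative to the signal, $\gamma$ is the entrywise signal-to-noise ratio (SNR), and $s$ is the Cram\'er--Rao standard deviation.

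Ma and Xia \cite[Theorems 2 and 3]{MX} combine debiasing with one power iteration. For fixed order, rank, incoherence and condition number, and given an initialization with small entrywise error, their standardized estimator is within Kolmogorov distance
\begin{equation}\label{eq:MX}
C\big(\sqrt{d/n}+\chi\eps\big)\log d,\qquad
\chi=\sqrt{\frac d{d^*}}\,\frac{\|\I\|_{\ell_1}}{\nF{\PT\I}},
\end{equation}
of $N(0,1)$. Here $\chi$ is their factor $\|\I\|_{\ell_1}/(\alpha_I\nF\I)$ with the best alignment constant $\alpha_I$. It is bounded for sparse, aligned forms. It has order $\sqrt d$ for the mean of a positive tensor and order $\sqrt{d^*}$ for a random contrast. This leaves two questions. Which forms admit efficient inference at the statistical threshold, and what accuracy is possible for the others?

\subsection{Our contributions}

Both answers depend on one curvature term $\rho$, defined in \eqref{eq:rho}. For matrices it is of order $\tau^2\nF\I/\lambda$.

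First, we prove that no estimator has local error of smaller order than $s+\rho$. We also prove the Cram\'er--Rao bound with its exact constant. Both hold for all ranks and all estimators (Theorem~\ref{thm:lower}), whereas the lower bound in \cite{MX} concerns unbiased estimators of rank-one tensors.

Second, we construct an estimator that attains $s+\rho$ for every $\I$ and replaces \eqref{eq:MX} by
\[
C\big(\sqrt{d/n}+\eps+\rho/s\big)
\]
(Theorems~\ref{thm:exp} and \ref{thm:clt}, Corollary~\ref{cor:main}). We always have $\eps+\rho/s\le C\chi\eps$, and the gain in the required SNR can be as large as $\sqrt{d^*}\log d$. The condition $\rho=o(s)$ turns out to be necessary and sufficient for locally uniform efficiency. When it fails, we still obtain confidence intervals whose length has the optimal order.

Finally, the initialization needs only Frobenius accuracy, and we supply one (Theorem~\ref{thm:init}). The complete procedure requires
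\begin{equation}\label{eq:thr}
n\ge C_0\,d\log\big(2+\min\{d,\gamma\}\big)\qquad\text{and}\qquad \eps\le 1/C_0 .
\end{equation}
The first condition is sharp up to the constant (Proposition~\ref{prop:n}). The second says that the signal exceeds the estimation error.

\subsection{Related literature}

Inference for entries was developed in \cite{CFMY} for matrix completion, in \cite{CPC} for CP tensor completion, and in \cite{AZ} for tensor PCA. Linear forms in matrix completion were treated in \cite{XY}, under conditions involving $\|\I\|_{\ell_1}/\nF\I$, and dense averages of one column in \cite{CHLZ}. A minimax bound on interval length in terms of $\nF{\PT\I}$ appears in \cite{MDXY}.

Among later works, Xu, Chen and Han \cite{XCH} are closest in aim. They allow general loading tensors in third-order tensor PCA and regression, but not in completion. In our normalization their conditions for general forms are $\lambda/\tau\gtrsim d$ in PCA and $n\gtrsim d^2$ in regression. Li, Simchi-Levi and Sun \cite{LSS} derive semiparametric efficiency bounds under nonuniform sampling, and efficient estimators for functionals of bounded support. The tubal-rank results of \cite{SLC} retain alignment and $\ell_1$ conditions. Local minimax rates for bilinear forms under staggered missingness are given in \cite{BBK}.

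Our construction uses several known ideas. Identity \eqref{eq:cross} is a form of Zhang's cross formula \cite{Zhang}. Independent subsamples were used to remove the bias of singular vectors in \cite{KX}, and of general smooth functionals in \cite{KL,CK}. The bounds in \cite{KL,CK} involve operator norms of derivatives, while the sharp rate here involves their Frobenius norms. Rotating the folds is cross-fitting \cite{DML}. Trimming and the random graph estimate in Appendix~\ref{app:init} follow the approach of \cite{KMO}, and our refinement step is a mini-batch version of the Riemannian iteration in \cite{CLX}. The normal approximation is in the spirit of the concentration inequality method \cite{CS}.

\section{Noisy Tensor Completion with Tucker Decomposition}

\subsection{Preliminaries and notations}

Let $m\ge2$ and $d\ge2$. We observe
\[
Y_i=\ip{\T}{\X_i}+\xi_i,\qquad \X_i=e_{\omega_i},\qquad i=1,\dots,n.
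\]
The positions $\omega_i=(\omega_{i1},\dots,\omega_{im})$ are independent and uniform on $\prod_j[d_j]$, and $e_\omega$ is a canonical basis tensor. The $\xi_i$ are i.i.d., independent of the positions, and centered, with variance $\sigma^2>0$ and $\|\xi_i\|_{\psi_2}\le K_0\sigma$.

The tensor has known multilinear rank $(r_1,\dots,r_m)$, so $\T=\cC\times_jU_j$ with $U_j\in\R^{d_j\times r_j}$ having orthonormal columns. The symbol $\times_j$ without a range runs over all modes. We write $\M_j$ for the mode-$j$ unfolding, and $\M_S$ for the unfolding whose rows are indexed by the modes in $S$. Put $d_{-j}=d^*/d_j$ and $U_{-j}=\bigotimes_{k\ne j}U_k$, so that $\M_j(\T)=U_j\M_j(\cC)U_{-j}^\top$. For any tensor $\W$ let $\lambda(\W)=\min_j\sigma_{r_j}(\M_j(\W))$, and set $\lambda=\lambda(\T)$. We use $P_U=UU^\top$, $P_U^\perp=\Id-P_U$, $A^\dagger$ for the pseudo-inverse, and $\|A\|_{2,\infty}$ for the largest row norm.

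Positive constants $C,c,C_0,\dots$ depend only on $m$, the ranks, $K_0$, and the parameters $\mu,\kappa$ below. They never depend on $\I$, $n$, $\sigma$, $\lambda$ or the dimensions.

\subsection{Tangent space and curvature}

The tangent projection is a sum of mutually orthogonal projections, $\PT=\Pi_0+\dots+\Pi_m$, where
\begin{equation}\label{eq:Pi}
\Pi_0\I=\I\times_jP_{U_j},\qquad
\M_j(\Pi_j\I)=P_{U_j}^\perp\M_j(\I)U_{-j}\M_j(\cC)^\dagger\M_j(\cC)U_{-j}^\top .
\end{equation}
Regard a core and $m$ factors as blocks $0,1,\dots,m$ of a parameter $\vartheta=(\G,F_1,\dots,F_m)$. Define
\[
\Psi(\vartheta)=\G\times_jF_j,\qquad f(\vartheta)=\ip{\Psi(\vartheta)}{\I},\qquad \vs=(\cC,U_1,\dots,U_m).
\]
The function $f$ is linear in each block. For nonempty $S\subseteq\{0,\dots,m\}$, let $\partial_Sf$ be the array of mixed derivatives taken once in each block of $S$. Set
\begin{equation}\label{eq:rho}
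a_S=\frac{\tau^{|S|}}{\lambda^{|S\setminus\{0\}|}}\,\nF{\partial_Sf(\vs)},\qquad
\rho^2=\sum_{|S|\ge2}a_S^2 .
\end{equation}
Differentiation gives, for nonempty $S\subseteq[m]$,
\[
a_S=(\tau/\lambda)^{|S|}\nF{\M_S(\I)\M_S(\T)^\top},\qquad
a_{S\cup\{0\}}=\tau(\tau/\lambda)^{|S|}\Big(\prod_{j\in S}r_j\Big)^{1/2}\nF{\I\times_{j\notin S}U_j^\top}.
\]
In particular $\rho$ does not depend on the choice of bases $U_j$. Under Assumption~\ref{as:inc} below and $\tau\le\lambda$, these formulas imply
\begin{equation}\label{eq:rhoub}
\rho\le C\tau\sum_{\emptyset\ne S\subseteq[m]}(\tau/\lambda)^{\max\{|S|-1,1\}}\nF{\I\times_{j\notin S}U_j^\top}
\le \frac{C\tau^2}{\lambda}\nF\I ,
\end{equation}
and
\[
\rho\asymp\frac{\tau^2}{\lambda}\nF\I\quad(m=2),\qquad
\rho\asymp\frac{\tau^2}{\lambda}\sum_{j=1}^3\nF{\I\times_jU_j^\top}+\frac{\tau^3}{\lambda^2}\nF\I\quad(m=3).
\]
In the last formula each summand contracts the single mode $j$. We write $s(\T')$, $\rho(\T')$ and $a_S(\T')$ for these quantities at another tensor $\T'$.

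\subsection{Assumptions}

\begin{Assumption}[Incoherence and conditioning]\label{as:inc}
$\T$ belongs to the class $\Theta(\mu,\kappa)$ of tensors with multilinear rank $(r_1,\dots,r_m)$ such that $\|U_j\|_{2,\infty}^2\le\mu r_j/d_j$ and $\|\M_j(\T)\|\le\kappa\lambda$ for all $j$. The bounds $\mu,\kappa\ge1$ are known.
\end{Assumption}

\begin{Assumption}[Sample size and SNR]\label{as:n}
Condition \eqref{eq:thr} holds with a sufficiently large constant $C_0$.
\end{Assumption}

Nothing is assumed about $\I$.

\section{Lower Bounds for Linear Form Inference}

For $M\ge1$, let $\N_M(\T)$ consist of all $\T'\in\Theta(4\mu,4\kappa)$ with
\[
\nF{\T'-\T}\le M\tau\sqrt d,\qquad |s(\T')-s|+\rho(\T')\le M(\rho+\eps s).
\]
The first condition puts $\T'$ within the estimation error of $\T$. The second excludes tensors at which the problem is harder than at $\T$. It only strengthens the lower bounds, and it lets the upper bounds hold on the same set.

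\begin{Theorem}[Local minimax lower bounds]\label{thm:lower}
Suppose Assumption~\ref{as:inc} holds and the noise is Gaussian.
\begin{enumerate}
\item[(i)] Let $b\ge1$, $b\eps\le c$ and $M\ge Cb^m$. For every $\I$ and every estimator $\check\theta$,
\[
\sup_{\T'\in\N_M(\T)}\bP_{\T'}\big(|\check\theta-\ip{\T'}{\I}|\ge c(s+b\rho)\big)\ge0.4 .
\]
\item[(ii)] Along any sequence of problems with $s>0$ and $\eps+d/n+\rho/s\to0$, for all estimators $\check\theta$ and all $x>0$,
\[
\lim_{M\to\infty}\liminf\sup_{\T'\in\N_M(\T)}\bP_{\T'}\big(|\check\theta-\ip{\T'}{\I}|>xs\big)\ge2(1-\Phi(x)).
\]
\end{enumerate}
\end{Theorem}

Part (i) shows that the Cram\'er--Rao bound can be far from the truth. If $m=2$ and $\I=P_{U_1}^\perp\I P_{U_2}^\perp$, then $s=0$, yet the error is at least of order $\tau^2\nF\I/\lambda$. The next result explains the logarithm in \eqref{eq:thr}.

\begin{Proposition}[Necessary sample size]\label{prop:n}
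Let all ranks be one and let $\I$ be the all-one tensor. Fix $\lambda_0>0$ and put $\gamma_0=\lambda_0/(\sigma\sqrt{d^*})$. Suppose $d\ge C$ and $d\le n\le\frac12d\log\min\{d,\gamma_0\}$. Then for every estimator there is $\T\in\Theta(4,1)$, with $\lambda\in[\lambda_0,2\lambda_0]$, at which its error is at least $c\sqrt{\gamma_0}\,(s+\rho)$ with probability at least $1/4$.
\end{Proposition}

\section{Methodology: Inference by Blockwise Debiasing}

\subsection{Warm initialization and trimming}

We split the sample into $K=2m+3$ folds of size $N=n/K$. If necessary, fewer than $K$ observations are discarded and $n$ is redefined.

\begin{Assumption}[Initialization]\label{as:init}
From one fold, the initialization returns a tensor $\T_{\rm init}$. For some $A\ge1$ there is an event $\cE$, determined by that fold, such that
\[
\bP(\cE)\ge1-p_0,\qquad \E\big[\nF{\T_{\rm init}-\T}^2\one_\cE\big]\le A^2\tau^2d .
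\]
\end{Assumption}
Section~\ref{sec:gap} verifies this assumption with $A\le C$. We write $\eta=A(\eps+\sqrt{d/n})$.

\emph{Trimming} a tensor $\W$ means the following. For each $j$, take the leading $r_j$ left singular vectors of $\M_j(\W)$. Scale each row whose norm exceeds $\sqrt{\mu r_j/d_j}$ down to that norm, and let $V_j$ be the orthonormal polar factor of the result. Return the $V_j$, the core $\G_0=\W\times_jV_j^\top$, and $\W^{\rm tr}=\G_0\times_jV_j$. Here and below, a quantity that is undefined on an exceptional event is given an arbitrary value.

\subsection{The estimator}

Whenever the matrices $V_j^\top U_j$ are invertible, put $\G=\T\times_jV_j^\top$, $A_j=\M_j(\T)V_{-j}$ and $F_j=U_j(V_j^\top U_j)^{-1}$. Then $A_j=F_j\M_j(\G)$ and $V_j^\top F_j=\Id$, so
\begin{equation}\label{eq:cross}
\T=\G\times_jF_j,\qquad F_j=V_j+P_{V_j}^\perp A_j\M_j(\G)^\dagger .
\end{equation}
This identity is exact even when $V_j\ne U_j$. Both $\G$ and $A_j$ are linear in $\T$, and only the small array $\G$ is inverted. We estimate each block from its own folds. The block errors are then independent, so their products cannot line up with a dense $\I$.

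For a set $J$ of observations, define
\[
\mathsf D_J(\W)=\frac{d^*}{|J|}\sum_{i\in J}\big(Y_i-\ip{\W}{\X_i}\big)\X_i .
\]

\begin{Algorithm}[Blockwise debiasing]\label{alg:main}
For $k=1,\dots,K$, name the folds $J_{\rm init},J_0,J_1,\dots,J_m,J_1',\dots,J_m',J_{\rm idle}$ in cyclic order starting from fold $k$, and carry out Steps 1--4.
\begin{enumerate}
\item Compute $\T_{\rm init}$ from $J_{\rm init}$. Trim it to obtain $V_j$, $\G_0$ and $\T_1=\T_{\rm init}^{\rm tr}$.
\item Set $\widehat\G=\G_0+\mathsf D_{J_0}(\T_1)\times_jV_j^\top$.
\item For each $j\in[m]$:
\begin{enumerate}
\item Let $\widetilde\G_j$ be the projection of $\G_0+\mathsf D_{J_j'}(\T_1)\times_lV_l^\top$ onto the Frobenius ball with center $\G_0$ and radius $\lambda(\G_0)/2$. Put $R_j=\M_j(\widetilde\G_j)^\dagger$.
\item Let $x_i$ be the row of $V_{-j}$ indexed by the coordinates of $\omega_i$ other than the $j$th, written as a column. For $l\in[d_j]$, with sums over $\{i\in J_j':\omega_{ij}=l\}$, put $\Sigma_l=\frac{d^*}N\sum x_ix_i^\top$. Row $l$ of $\widetilde A_j$ is $\Sigma_l^{-1}\frac{d^*}N\sum Y_ix_i$ if $\Sigma_l\succeq\Id/2$, and is zero otherwise.
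\item Define $\W_j$ by $\M_j(\W_j)=\widetilde A_jV_{-j}^\top$, and set
\[
\widehat A_j=\widetilde A_j+\M_j\big(\mathsf D_{J_j}(\W_j)\big)V_{-j},\qquad
\widehat F_j=V_j+P_{V_j}^\perp\widehat A_jR_j .
\]
\end{enumerate}
\item Set $\widehat\T^{(k)}=\widehat\G\times_j\widehat F_j$.
\end{enumerate}
Return $\widehat\T=K^{-1}\sum_k\widehat\T^{(k)}$, and estimate $\theta$ by $\widehat\theta=\ip{\widehat\T}{\I}$.
\end{Algorithm}

Step 3(b) converts Frobenius accuracy into accuracy on each slice. The rotation lets every block use every observation, so splitting costs no first-order efficiency. The idle fold is used to obtain a linear Berry--Esseen rate.

\subsection{Inference of linear forms}

\begin{Theorem}[Linear expansion]\label{thm:exp}
Under Assumptions~\ref{as:inc}--\ref{as:init} there is an event $\Omega$, with $\bP(\Omega)\ge1-C(p_0+\eta^2)$, such that for every $\I$,
\[
\widehat\theta-\theta=\frac{d^*}n\sum_{i=1}^n\xi_i\ip{\PT\I}{\X_i}+\Rem,\qquad
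\E\big[\Rem^2\one_\Omega\big]\le C(\eta s+\rho)^2 .
\]
\end{Theorem}

The leading term has variance $s^2$. To studentize, use the rotation $k=1$. Let $\widehat\sigma^2=N^{-1}\sum_{i\in J_0}(Y_i-\ip{\T_1}{\X_i})^2$, and let $\widehat s$ and $\widehat\rho$ be $s$ and $\rho$ evaluated at $(\widehat\T^{(1)},\widehat\sigma)$.

\begin{Theorem}[Asymptotic normality]\label{thm:clt}
Under Assumptions~\ref{as:inc}--\ref{as:init}, for every $\I$ with $s>0$,
\[
\sup_{x\in\R}\Big|\bP\Big(\frac{\widehat\theta-\theta}{\widehat s}\le x\Big)-\Phi(x)\Big|
\le C\Big(\eta+\frac\rho s+p_0\Big).
\]
The same bound holds with $s$ in place of $\widehat s$.
\end{Theorem}

Hence $\widehat\theta\pm z_{\alpha/2}\widehat s$ has coverage $1-\alpha+O(\eta+\rho/s+p_0)$. The following interval is valid whatever the size of $\rho/s$.

\begin{Corollary}[Confidence intervals for all forms]\label{cor:ci}
Under Assumptions~\ref{as:inc}--\ref{as:init}, for each $\alpha\in(0,1)$ there is a constant $C_\alpha$ with the following property. For every $\I$, with probability at least $1-\alpha-C(p_0+\eta^2)$, the interval $\widehat\theta\pm C_\alpha(\widehat s+\widehat\rho)$ contains $\theta$ and has length at most $C_\alpha^2(s+\rho)$.
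\end{Corollary}

\begin{Remark*}
\end{Remark*}
\paragraph{Comparison with \eqref{eq:MX}.}
Incoherence gives $\nF{\I\times_{j\notin S}U_j^\top}\le C\|\I\|_{\ell_1}d^{|S|/2}/\sqrt{d^*}$. By \eqref{eq:rhoub}, $\rho/s\le C\chi\eps$, and $\chi\ge c$ by \eqref{eq:inco} below. Two examples show the size of the gain.
\begin{enumerate}
\item Let $\theta$ be the mean of a tensor whose entries are positive and of the same order. As $\T$ lies in its own tangent space, $\nF{\PT\I}\ge\theta/\nF\T\ge c\nF\I$. Thus $\rho/s\le C\tau/\lambda$. The SNR needed for normality drops from $\lambda/\tau\gg d\log d$ to $\lambda/\tau\gg\sqrt d$.
\item Let $\I$ have independent random signs. Then $\nF{\PT\I}^2$ has mean of order $d$ and variance $O(d)$, and $\E\nF{\I\times_{j\notin S}U_j^\top}^2\le Cd^{|S|}$. So $\rho/s=O_P(\eps)$ as $d\to\infty$. The requirement drops from $\lambda/\tau\gg\sqrt{dd^*}\log d$ to $\lambda/\tau\gg\sqrt d$.
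\end{enumerate}

\section{Multiple Linear Forms and Heteroskedastic Noise}

Suppose $\eta+p_0\to0$ and $\rho/s\to0$ for each of finitely many forms $\I_1,\dots,\I_q$. By Theorem~\ref{thm:exp} and Lyapunov's theorem, their standardized errors are jointly asymptotically normal. The correlations are the limits of the cosines between the tensors $\PT\I_a$, whenever these limits exist.

The proof of Theorem~\ref{thm:exp} uses only that the pairs $(\X_i,\xi_i)$ are i.i.d.\ with $\E[\xi_i\mid\X_i]=0$ and $\E[\xi_i^2\mid\X_i]\le\sigma^2$. The expansion therefore holds for heteroskedastic noise with finite variance. Suppose also that the conditional variances $\sigma_\omega^2$ are at least $c\sigma^2$, and that the conditional third absolute moments are at most $C\sigma^3$. Then the unstudentized bound of Theorem~\ref{thm:clt} holds, by the same proof, with the normalization $\{\frac{d^*}n\sum_\omega\sigma_\omega^2(\PT\I)_\omega^2\}^{1/2}$.

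\section{Statistical and Computational Limits}\label{sec:gap}

\subsection{Initialization without computational constraints}

As in \cite{MX}, let $\widetilde\T$ minimize $\sum_i(Y_i-\ip{\W}{\X_i})^2$ over tensors $\W=\mathcal B\times_jW_j$. The core $\mathcal B$ is arbitrary, and each $W_j\in\R^{d_j\times r_j}$ has orthonormal columns with $\|W_j\|_{2,\infty}^2\le\mu r_j/d_j$. In this subsection $n$ denotes the size of the sample given to the initialization, $\zeta$ is a small constant, and $C_1$ is a large integer constant.

\begin{Algorithm}[Refinement]\label{alg:ref}
Compute $\W_0=\widetilde\T$ from half of the sample. Let $\mathbb B$ be the Frobenius ball with center $\W_0$ and radius $2\zeta\lambda(\W_0)$. Put $L=\lfloor n/(8C_1d)\rfloor$. From the other half, take disjoint batches $J_q$ of sizes $C_1d+\lfloor2^{q-L}n/8\rfloor$ for $q=1,\dots,L$. At step $q$, let $\W'=\W_{q-1}^{\rm tr}$, let $P'$ be the tangent projection at $\W'$, and let $\W_q$ be the projection of $\W'+P'\mathsf D_{J_q}(\W')$ onto $\mathbb B$. Return $\W_L$.
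\end{Algorithm}

\begin{Theorem}[Initialization]\label{thm:init}
Suppose Assumption~\ref{as:inc} holds.
\begin{enumerate}
\item[(i)] If $n\ge C_2d\log d$, there is an event $\cE$ with $\bP(\cE)\ge1-e^{-cn/d}$ and
\[
\E\big[\nF{\widetilde\T-\T}^2\one_\cE\big]\le C\tau^2d .
\]
\item[(ii)] If $n\ge Cd$, the event $\cE=\{\nF{\W_0-\T}\le\zeta\lambda\}$ has $\bP(\cE)\ge1-C\eps^2-e^{-cn}$, and
\[
\E\big[\nF{\W_L-\T}^2\one_\cE\big]\le C\tau^2d+Ce^{-cn/d}\lambda^2 .
\]
The last bound holds for any choice of $\W_0$ computed from the first half of the sample.
\end{enumerate}
\end{Theorem}

Part (i) removes the factors $\sqrt{\log d}$ and $1\vee\|\T\|_{\ell_\infty}/\sigma$ from the error bound for the same estimator in \cite[Theorem 8]{MX}.

\subsection{Discussion of the thresholds}

In Algorithm~\ref{alg:main}, initialize by $\widetilde\T$ if $N\ge C_2d\log d$, and by Algorithm~\ref{alg:ref} otherwise. This rule does not require $\sigma$ or $\lambda$.

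\begin{Corollary}[The complete procedure]\label{cor:main}
Under Assumptions~\ref{as:inc} and \ref{as:n}, Assumption~\ref{as:init} holds with $A\le C$ and $p_0\le C(\eps^2+d/n)$. For every $\I$:
\begin{enumerate}
\item[(i)] $\bP\big(|\widehat\theta-\theta|>x(s+\rho)\big)\le C(x^{-2}+\eps^2+d/n)$ for all $x\ge1$.
\item[(ii)] If $s>0$, the Kolmogorov distance in Theorem~\ref{thm:clt} is at most $C(\sqrt{d/n}+\eps+\rho/s)$.
\item[(iii)] Consider a sequence of problems with Gaussian noise, $s>0$ and $\eps+d/n\to0$. There is an estimator $\check\theta$ such that $(\check\theta-\ip{\T'}{\I})/s\Rightarrow N(0,1)$ under $\bP_{\T'}$, uniformly over $\T'\in\N_M(\T)$ for every fixed $M$, if and only if $\rho/s\to0$.
\end{enumerate}
\end{Corollary}

Part (i), applied with $(4\mu,4\kappa)$, and Theorem~\ref{thm:lower}(i) identify $s+\rho$ as the local minimax rate.

The only step that is not polynomial time is computing $\widetilde\T$. If $n\ge Cd\log(2+\gamma)$, Theorem~\ref{thm:init}(ii) allows $\widetilde\T$ to be replaced by any warm start with a small constant relative error, such as those available at the computational threshold \cite{XYZ}. Dense forms thus need no stronger initialization than single entries do.

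\section{More Discussions}

The results give the local minimax rate of every linear form, and the exact constant when $\rho=o(s)$. The exact constant for $\rho\gtrsim s$ remains open. Unlike \cite{MX}, we do not track how the constants depend on the order, rank, incoherence and condition number. Our estimator splits and rotates the sample, and we do not know whether an estimator without splitting has the same guarantees. Nonuniform sampling, where the efficient variance changes \cite{LSS}, is a natural next case.

\appendix
\section{Proofs of Main Results}

\subsection{Preliminaries for the proofs}

By rescaling $\T$ and $\sigma$, we assume $\lambda=1$, except in the proof of Proposition~\ref{prop:n}. Then $\eps=\tau\sqrt d$, $\gamma\eps=\sqrt{d/n}$ and $\sigma^2\gamma^2=1/d^*$. We abbreviate $\partial_{\{j\}}$ to $\partial_j$, and put $\|\W\|_n^2=\frac{d^*}n\sum_i\W_{\omega_i}^2$ and $\Z=\frac{d^*}n\sum_i\xi_i\X_i$.

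\paragraph{Cited inequalities.}
We use the following two bounds from \cite{Tropp}. If $B_i\succeq0$ are independent $p\times p$ matrices with $\|B_i\|\le L$ and $\sum_i\E B_i=\Id$, then
\[
\bP\Big(\sum_iB_i\not\succeq\Id/2\Big)\le pe^{-1/(8L)}\qquad\text{(Chernoff)}.
\]
If $B_i$ are independent centered $p\times q$ matrices with $\|B_i\|\le L$, and both $\sum_i\E B_iB_i^\top$ and $\sum_i\E B_i^\top B_i$ have norm at most $v$, then
\[
\bP\Big(\Big\|\sum_iB_i\Big\|\ge u\Big)\le(p+q)e^{-u^2/(2v+2Lu/3)}\qquad\text{(Bernstein)}.
\]
The Carbery--Wright inequality \cite[Theorem 8]{CW} states that a nonzero polynomial $P$ of degree at most $k$ in a log-concave random vector satisfies $\bP(|P|\le u\,\E|P|)\le Cku^{1/k}$, with $C$ absolute.

\paragraph{The tangent space.}
The tangent space has dimension at most $Cd$. By \eqref{eq:Pi} and incoherence,
\begin{equation}\label{eq:inco}
\nF{\PT e_\omega}^2\le Cd/d^*,\qquad\text{so}\qquad \|\PT\I\|_{\ell_\infty}\le C\sqrt{d/d^*}\,\nF{\PT\I}.
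\end{equation}
We have $\partial_0f(\vs)=\I\times_jU_j^\top$ and $\partial_jf(\vs)=\M_j(\I)U_{-j}\M_j(\cC)^\top$. With $\Lambda_j=(\M_j(\cC)\M_j(\cC)^\top)^{1/2}$, this gives
\begin{equation}\label{eq:sgrad}
\frac{s^2}{\tau^2}=\nF{\partial_0f(\vs)}^2+\sum_{j=1}^m\nF{P_{U_j}^\perp\partial_jf(\vs)\Lambda_j^{-1}}^2,
\qquad \sum_{j=0}^ma_{\{j\}}\asymp s .
\end{equation}
For the upper bound in the second relation, note that $\partial_j\Psi(\vs)$ has norm at most $C$ and maps into the tangent space.

\paragraph{Change of basis.}
For invertible $r_j\times r_j$ matrices $B_j$, let $\Gamma(\G,F_1,\dots,F_m)=(\G\times_jB_j,F_1B_1^{-1},\dots,F_mB_m^{-1})$. This linear map acts separately on the blocks, and $\Psi\circ\Gamma=\Psi$. If all $\|B_j-\Id\|\le Ct$ with $t\le c$, then $\|\Gamma-\Id\|\le Ct$. Differentiating $f=f\circ\Gamma$ then yields
\begin{equation}\label{eq:gauge}
\nF{\partial_Sf(\Gamma\vartheta)-\partial_Sf(\vartheta)}\le Ct\nF{\partial_Sf(\vartheta)}.
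\end{equation}

\paragraph{Debiasing.}
If $\W$ is independent of the observations in $J$, then $\mathsf D_J(\W)=\T-\W+\Z_J+\cR_J$, where $\Z_J=\frac{d^*}{|J|}\sum_{i\in J}\xi_i\X_i$. Given $\W$, both error terms are centered, and for every fixed $\mathcal Q$,
\begin{equation}\label{eq:var}
\E\ip{\Z_J}{\mathcal Q}^2\le\frac{d^*\sigma^2}{|J|}\nF{\mathcal Q}^2,\qquad
\E\ip{\cR_J}{\mathcal Q}^2\le\frac{d^*}{|J|}\sum_\omega(\T-\W)_\omega^2\mathcal Q_\omega^2 .
\end{equation}

For a random array $E$, define the seminorm $\nw E=\sup_{\nF H\le1}(\E\ip HE^2)^{1/2}$. For a perturbation $E=(E_0,\dots,E_m)$ and nonempty $S$, put
\[
e_S=\tau^{|S|}\nF{\partial_Sf(\vs+E)-\partial_Sf(\vs)} .
\]

\begin{Lemma}[Independent blocks]\label{lem:mom}
If $E_0,\dots,E_m$ are independent and $\nw{E_j}\le b\tau$ with $b\ge1$, then
\[
\E\Big(f(\vs+E)-f(\vs)-\sum_{j=0}^m\partial_jf(\vs)[E_j]\Big)^2\le Cb^{2m+2}\rho^2,
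\qquad
\E e_S^2\le Cb^{2m}\sum_{S'\supsetneq S}a_{S'}^2\le Cb^{2m}\rho^2 .
\]
\end{Lemma}
\begin{proof}
By multilinearity, for any $S$ including the empty set,
\begin{equation}\label{eq:multi}
\partial_Sf(\vs+E)=\sum_{S'\supseteq S}\partial_{S'}f(\vs)\big[(E_j)_{j\in S'\setminus S}\big].
\end{equation}
By independence, the second moment matrix of $\bigotimes_{j\in S'\setminus S}E_j$ is the Kronecker product of those of the $E_j$. Its operator norm is at most $(b\tau)^{2|S'\setminus S|}$. The term indexed by $S'$ thus has mean squared Frobenius norm at most $(b\tau)^{2|S'\setminus S|}\nF{\partial_{S'}f(\vs)}^2$. Sum over $S'$.
\end{proof}

\begin{Lemma}[Stability]\label{lem:stab}
Let $t=\max_j\nF{E_j}\le c$ and $\T'=\Psi(\vs+E)$. Then $\T'$ has the same multilinear rank as $\T$, and $\nF{\T'-\T}\le Ct$. Moreover,
\[
|a_S(\T')-a_S|\le C(ta_S+e_S),\qquad |s(\T')-s|\le C\Big(ts+\sum_{j=0}^me_{\{j\}}\Big).
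\]
If also $\|E_j\|_{2,\infty}\le c/\sqrt{d_j}$ for $j\ge1$, then $\T'\in\Theta(4\mu,4\kappa)$.
\end{Lemma}
\begin{proof}
Take $B_j=((U_j+E_j)^\top(U_j+E_j))^{1/2}=\Id+O(t)$. Then $\Gamma(\vs+E)$ is a decomposition of $\T'$ with orthonormal factors, within $Ct$ of $\vs$. Hence $\lambda(\T')$, the projections $P_{U_j}^\perp$ and the matrices $\Lambda_j^{-1}$ change by $O(t)$. Apply \eqref{eq:gauge} and \eqref{eq:sgrad}. The last claim follows because the new factors are $(U_j+E_j)B_j^{-1}$.
\end{proof}

\begin{Lemma}[Trimming]\label{lem:trim}
Suppose $\nF{\W-\T}\le\delta\le c$. For a suitable choice of the bases $U_j$, trimming $\W$ gives
\[
\nF{V_j-U_j}\le6\delta,\qquad \|V_j\|_{2,\infty}^2\le4\mu r_j/d_j,\qquad
\nF{\G_0-\cC}+\nF{\W^{\rm tr}-\T}\le C\delta .
\]
Also $\W^{\rm tr}\in\Theta(4\mu,4\kappa)$, and its tangent projection $P'$ satisfies $\nF{(\Id-P')(\T-\W^{\rm tr})}\le C\delta^2$.
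\end{Lemma}
\begin{proof}
Let $\widehat U_j$ hold the leading singular vectors. By the Eckart--Young theorem,
\[
\nF{P_{\widehat U_j}^\perp U_j}\le\nF{P_{\widehat U_j}^\perp\M_j(\T)}\le\nF{P_{\widehat U_j}^\perp\M_j(\W)}+\delta\le2\delta .
\]
After a rotation of $U_j$, therefore, $\nF{\widehat U_j-U_j}\le3\delta$. Row scaling is the projection onto a convex set containing $U_j$, so its output $\bar U_j$ obeys the same bound. The polar factor is the nearest matrix with orthonormal columns, so $\nF{V_j-\bar U_j}\le3\delta$. Since $\sigma_{\min}(\bar U_j)\ge1/2$, passing to $V_j$ at most doubles the row norms. The bounds on $\G_0$ and $\W^{\rm tr}$ follow by multilinearity. Finally, expand $\T=\Psi(\vs)$ around $(\G_0,V_1,\dots,V_m)$. The linear terms are tangent at $\W^{\rm tr}$, and the others have norm $O(\delta^2)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:exp}}\label{app:exp}

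Fix a rotation and condition on $J_{\rm init}$. Put $\delta=\max\{\nF{\T_{\rm init}-\T},\eps\}$ and $\eta_0=(1+\gamma)\delta$, and suppose for now that $\eta_0\le c$. Note that $\tau\le\eta_0$ and $\sqrt{d/n}\le\eta_0$.

Choose the $U_j$ as in Lemma~\ref{lem:trim}, and let $\vartheta=(\G,F_1,\dots,F_m)$ be as in \eqref{eq:cross}. With $B_j=(V_j^\top U_j)^{-1}=\Id+O(\delta)$ we have $\Gamma\vartheta=\vs$. Thus
\[
\widehat\T^{(k)}=\Psi(\vs+E),\qquad E=\Gamma\big(\widehat\G-\G,\ \widehat F_1-F_1,\dots,\widehat F_m-F_m\big).
\]
Define the ideal errors
\[
E_0^\circ=\Z_{J_0}\times_jU_j^\top,\qquad E_j^\circ=P_{U_j}^\perp\M_j(\Z_{J_j})U_{-j}\M_j(\cC)^\dagger .
\]
By \eqref{eq:var}, $\nw{E_j^\circ}\le C\tau$. By \eqref{eq:Pi}, $\partial_jf(\vs)[E_j^\circ]=\ip{\Z_{J_j}}{\Pi_j\I}$ for $0\le j\le m$.

If $d\le\gamma$ and $j\ge1$, let $\Omega_j$ be the event that $\Sigma_l\succeq\Id/2$ for every $l$ in Step 3(b) of mode $j$. In all other cases let $\Omega_j$ be the sure event.

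\begin{Lemma}[Block errors]\label{lem:block}
Conditionally on $J_{\rm init}$, the arrays $E_j\one_{\Omega_j}$, $0\le j\le m$, are independent. Moreover $\bP(\Omega_j^c)\le Cd/n$ and $\nw{(E_j-E_j^\circ)\one_{\Omega_j}}\le C\eta_0\tau$.
\end{Lemma}
\begin{proof}
Different blocks use disjoint folds, which gives independence. Since $\|\Gamma-\Id\|\le C\delta$, it suffices to prove the bound with $\widehat\G-\G$ and $\widehat F_j-F_j$ in place of $E_0$ and $E_j$.

\smallskip\noindent\textbf{(i) The core.}
We have $\widehat\G-\G=(\Z_{J_0}+\cR_{J_0})\times_jV_j^\top$. Replacing $V_j$ by $U_j$ in the noise term costs $C\delta\tau$ in $\nw\cdot$. If $\nF H\le1$, the entries of $H\times_jV_j$ are at most $C/\sqrt{d^*}$. So \eqref{eq:var} bounds the second term by $C\delta/\sqrt n=C\gamma\delta\tau$. This proves the claim for $j=0$.

The same calculation applies to the fold $J_j'$. The ball in Step 3(a) contains $\G$, because $\nF{\G-\G_0}\le\delta$. All tensors in the ball have $\lambda(\cdot)\ge1/4$. Consequently
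\begin{equation}\label{eq:R}
\E\nF{\widetilde\G_j-\G}^2\le C\tau^2,\qquad \|R_j\|\le4,\qquad
\|R_j-\M_j(\cC)^\dagger\|\le C\big(\delta+\nF{\widetilde\G_j-\G}\big),
\end{equation}
and $\M_j(\widetilde\G_j)R_j=\Id$.

\smallskip\noindent\textbf{(ii) The slices.}
Fix $j\ge1$. Let $g_l$ be row $l$ of $\M_j(\T)P_{V_{-j}}^\perp$, and let $\Delta_l$ be row $l$ of $\M_j(\T-\W_j)$. Write $A_{j,l}$ and $\widetilde A_{j,l}$ for the rows of $A_j$ and $\widetilde A_j$. Incoherence and Lemma~\ref{lem:trim} give
\[
\|g_l\|^2\le C\delta^2/d_j,\qquad \|A_{j,l}\|^2\le C/d_j,\qquad \|x_i\|^2\le C/d_{-j}.
\]
Also $\|\Delta_l\|^2=\|g_l\|^2+\|\widetilde A_{j,l}-A_{j,l}\|^2$. Since $\E\Sigma_l=\Id$, the Chernoff bound gives $\bP(\Sigma_l\not\succeq\Id/2)\le Ce^{-cn/d}$. If $d\le\gamma$, then $n\ge C_0d\log d$, and a union bound gives $\bP(\Omega_j^c)\le Cd/n$.

When $\Sigma_l\succeq\Id/2$,
\[
\widetilde A_{j,l}-A_{j,l}=\Sigma_l^{-1}\frac{d^*}N\sum_{i\in J_j'}\one\{\omega_{ij}=l\}\,\big(\xi_i+g_l(\omega_i)\big)x_i ,
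\]
where $g_l(\omega_i)$ is the entry of $g_l$ at the remaining coordinates of $\omega_i$. The summands are centered because $g_lV_{-j}=0$. The vector multiplying $\Sigma_l^{-1}$ therefore has mean squared norm at most
\[
\frac{Cd^*}N\Big(\sigma^2+\frac{\|g_l\|^2}{d_{-j}}\Big)\le C\tau^2(1+\gamma^2\delta^2)\le C\tau^2 .
\]
When $\Sigma_l\not\succeq\Id/2$, the squared error is $\|A_{j,l}\|^2\le C/d_j$. This case contributes on $\Omega_j$ only if $\gamma<d$. Then $n\ge C_0d\log(2+\gamma)$, so $\gamma^2e^{-cn/d}\le Cd/n$. Combining these bounds, for every $l$,
\begin{equation}\label{eq:slice}
\frac{\E\big[\|\Delta_l\|^2\one_{\Omega_j}\big]}{d_{-j}}\le C\sigma^2\Big(\gamma^2\delta^2+\frac dn\Big)\le C\sigma^2\eta_0^2 .
\end{equation}

\smallskip\noindent\textbf{(iii) The factors.}
We have $\widehat A_j=F_j\M_j(\G)+\M_j(\Z_{J_j}+\cR_{J_j})V_{-j}$ and $P_{V_j}^\perp F_j=F_j-V_j$. Hence
\begin{align*}
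\widehat F_j-F_j-E_j^\circ={}&\big[P_{V_j}^\perp\M_j(\Z_{J_j})V_{-j}R_j-E_j^\circ\big]
+P_{V_j}^\perp\M_j(\cR_{J_j})V_{-j}R_j\\
&+(F_j-V_j)\M_j(\G-\widetilde\G_j)R_j .
\end{align*}
Pair each term with a fixed $H$ such that $\nF H\le1$, and first condition on $J_j'$.

The first term gives $\ip{\Z_{J_j}}{\mathcal Q}$ with $\nF{\mathcal Q}\le C(\delta+\nF{\widetilde\G_j-\G})$. By \eqref{eq:var} and \eqref{eq:R}, its second moment is at most $C\tau^2(\delta^2+\tau^2)$.

The second term gives $\ip{\M_j(\cR_{J_j})}{P_{V_j}^\perp HR_j^\top V_{-j}^\top}$. Let $h_l$ be row $l$ of $P_{V_j}^\perp H$, which does not depend on $J_j'$. The entries in row $l$ of the second argument have squares at most $C\|h_l\|^2/d_{-j}$. By \eqref{eq:var} and \eqref{eq:slice}, the second moment on $\Omega_j$ is at most
\[
\frac{Cd^*}N\sum_l\|h_l\|^2\,\frac{\E[\|\Delta_l\|^2\one_{\Omega_j}]}{d_{-j}}\le C\tau^2\eta_0^2 .
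\]

The third term has mean squared norm at most $C\delta^2\tau^2$, by \eqref{eq:R} and $\nF{F_j-V_j}\le C\delta$.
\end{proof}

In particular $\nw{E_j\one_{\Omega_j}}\le C\tau$. Define
\[
\Rem_k=\ip{\widehat\T^{(k)}-\T}{\I}-\sum_{j=0}^m\ip{\Z_{J_j}}{\Pi_j\I},\qquad
\Omega^{(k)}=\cE\cap\{\eta_0\le c\}\cap\bigcap_j\Omega_j .
\]
Then $\Rem_k$ is the sum of $\sum_j\partial_jf(\vs)[E_j-E_j^\circ]$ and the terms of order at least two in \eqref{eq:multi}. On $\bigcap_j\Omega_j$, Lemma~\ref{lem:block} and \eqref{eq:sgrad} bound the conditional second moment of the first part by $C\eta_0^2s^2$. Lemma~\ref{lem:mom}, applied to the arrays $E_j\one_{\Omega_j}$, bounds that of the second by $C\rho^2$.

Assumption~\ref{as:init} gives $\E[\eta_0^2\one_\cE]\le2\eta^2$. Integrating over $J_{\rm init}$ and using Markov's inequality, we obtain
\begin{equation}\label{eq:remk}
\bP(\Omega^{(k)})\ge1-C(p_0+\eta^2),\qquad \E\big[\Rem_k^2\one_{\Omega^{(k)}}\big]\le C(\eta s+\rho)^2 .
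\end{equation}
As $k$ varies, each fold serves once as $J_j$, so the average of $\Z_{J_j}$ over the rotations is $\Z$. Therefore $\widehat\theta-\theta=\ip{\Z}{\PT\I}+K^{-1}\sum_k\Rem_k$. Take $\Omega=\bigcap_k\Omega^{(k)}$. \qed

\subsection{Proofs of Theorem~\ref{thm:clt} and Corollary~\ref{cor:ci}}

\paragraph{The variance estimate.}
Work in rotation $1$, and let $t=\max_j\nF{E_j}$. Each block has dimension at most $Cd$, so $\E[t^2\one_{\Omega^{(1)}}]\le C\tau^2d\le C\eta^2$. By the triangle inequality, $\widehat\sigma$ differs from $(N^{-1}\sum_{i\in J_0}\xi_i^2)^{1/2}$ by at most the root mean square of $\T_1-\T$ on $J_0$. As $\E\xi_i^4\le C\sigma^4$,
\[
\E\big[(\widehat\sigma/\sigma-1)^2\one_{\Omega^{(1)}}\big]\le C/n+C\gamma^2\E[\delta^2\one_\cE]\le C\eta^2 .
\]
Thus $\Omega'=\Omega^{(1)}\cap\{t\le c\}\cap\{|\widehat\sigma/\sigma-1|\le c\}$ has probability at least $1-C(p_0+\eta^2)$. If $s>0$, Lemmas~\ref{lem:mom} and \ref{lem:stab} show that $u=|\widehat s/s-1|$ satisfies
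\begin{equation}\label{eq:u}
\E[u^2\one_{\Omega'}]\le C(\eta+\rho/s)^2 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:clt}]
Let $\beta=\eta+\rho/s+p_0$, which we may assume is small. Let $L=\ip{\Z}{\PT\I}/s$. By \eqref{eq:inco} and the Berry--Esseen theorem, $L$ is within Kolmogorov distance $C\sqrt{d/n}\le C\beta$ of $N(0,1)$. Likewise the contribution $L_*$ of any one fold to $L$ is within $C\beta$ of $N(0,1/K)$.

Let $w\ge0$ and $v\in[0,1/2]$ be functions of the other folds. We claim that, for every $x$,
\begin{equation}\label{eq:anti}
\bP(|L-x|\le w)\le C\E w+C\beta,\qquad \bP(|L-x|\le|x|v)\le C(\E v^2)^{1/2}+C\beta .
\end{equation}
Condition on the other folds and put $L'=L-L_*$. The first bound follows because the density $\phi$ of $N(0,1/K)$ is bounded. The second event places $L_*$ in an interval of length $2|x|v$, and every point $z$ of this interval satisfies $|x|\le2(|z|+|L'|)$. The Gaussian measure of the interval is thus at most
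\[
4v\sup_z(|z|+|L'|)\phi(z)\le Cv(1+|L'|).
\]
The Cauchy--Schwarz inequality completes the proof of \eqref{eq:anti}.

Now work on $\Omega\cap\Omega'\cap\{u\le1/4\}$, whose complement has probability at most $C\beta$. If exactly one of $(\widehat\theta-\theta)/\widehat s\le x$ and $L\le x$ holds, then $|L-x|\le\max_k|\Rem_k|/s+|x|u$. So either $|L-x|\le2|\Rem_k|/s$ for some $k$, or $|L-x|\le2|x|u$.

The variable $w=2|\Rem_k|\one_{\Omega^{(k)}}/s$ does not involve the idle fold of rotation $k$. The variable $v=2u\one_{\Omega'\cap\{u\le1/4\}}$ does not involve the idle fold of rotation $1$. By \eqref{eq:remk}, \eqref{eq:u} and \eqref{eq:anti}, each of the $K+1$ events has probability at most $C\beta$. For the version with $s$, take $u=0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ci}]
Assume $\I\ne0$. For $b\ge1$, choose a nonempty $S$ maximizing $b^{|S|}a_S$. Then $a_S\ge cb^{-m}(s+\rho)$, and $a_{S'}\le a_S/b$ for all $S'\supsetneq S$. Lemma~\ref{lem:mom} gives $\E[e_S^2\one_{\Omega'}]\le Ca_S^2/b^2$.

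By Lemma~\ref{lem:stab}, on $\Omega'$ and outside an event of probability $C/b^2$, we have $a_S(\widehat\T^{(1)})\ge a_S/2$. There $\widehat s+\widehat\rho\ge cb^{-m}(s+\rho)$. The same two lemmas and Theorem~\ref{thm:exp} give
\[
\E\big[\big((\widehat s+\widehat\rho)^2+(\widehat\theta-\theta)^2\big)\one_{\Omega\cap\Omega'}\big]\le C(s+\rho)^2,
\]
where we may assume $\eta\le1$. Choose $b$ large in terms of $\alpha$, and apply Markov's inequality.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:init}}\label{app:init}

For a feasible $\W$, write $\Delta=\W-\T$ and $t=\nF\Delta$. Any minimizer satisfies
\begin{equation}\label{eq:basic}
\|\Delta\|_n^2\le2\ip\Z\Delta .
\end{equation}
The feasible set is closed. On the event of Step 1 the loss is coercive on it, so a minimizer exists.

\smallskip\noindent\textbf{Step 1: large errors.}
Fix $\zeta\in(0,1)$. Constants with subscript $\zeta$ may depend on it. We claim that if $n\ge C_\zeta d$, then with probability at least $1-e^{-c_\zeta n}$,
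\begin{equation}\label{eq:rsc}
\|\Delta\|_n\ge t/2
\end{equation}
for all feasible $\W$ with $t\ge\zeta$.

Call a vector $u_j\in\R^{d_j}$ \emph{flat} if $\|u_j\|_\infty\le d_j^{-1/2}$. Expanding both cores shows that $\Delta$ is a combination of at most $C$ outer products of flat vectors, with coefficients at most $C(1+t)$. Discretize the coefficients and the coordinates. The set of tensors $\Delta/t$ with $t\ge\zeta$ then has an $\ell_\infty$ net of mesh $1/(10\sqrt{d^*})$ and size $e^{C_\zeta d}$, which we may take inside the set. Each net point has unit Frobenius norm and entries at most $C_\zeta/\sqrt{d^*}$. By Hoeffding's inequality and a union bound, all net points have $\|\cdot\|_n\ge0.6$ with the stated probability. Since $\|\cdot\|_n\le\sqrt{d^*}\|\cdot\|_{\ell_\infty}$, the claim follows.

\smallskip\noindent\textbf{Step 2: small errors.}
Suppose $n\ge C_\zeta d\log d$. For $j\ne k$, let $N^{jk}_{ab}$ count the observations with $\omega_{ij}=a$ and $\omega_{ik}=b$. With probability at least $1-e^{-c_\zeta n/d}$, the following three statements hold.
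\begin{enumerate}
\item[(a)] Every slice of mode $j$ contains at most $2n/d_j$ observations.
\item[(b)] $\|\cH\|_n^2\ge\nF\cH^2/2$ for every tangent tensor $\cH$.
\item[(c)] $\|N^{jk}-\frac n{d_jd_k}\one\one^\top\|\le\zeta n/\sqrt{d_jd_k}$ for all $j\ne k$.
\end{enumerate}
Here (a) is a binomial tail bound, (b) is the Chernoff bound with \eqref{eq:inco}, and (c) is the Bernstein bound with $L=2$ and $v=n/\min\{d_j,d_k\}$.

For any feasible $\W$ we have $\nF{P_{W_j}^\perp U_j}\le\nF{P_{W_j}^\perp\M_j(\Delta)}\le t$. After rotating the $W_j$, we can therefore write
\begin{equation}\label{eq:rep}
\W=\Psi(\vs+E),\qquad \nF{E_j}\le Ct\ \ (j\ge0),\qquad \|E_j\|_{2,\infty}\le C/\sqrt{d_j}\ \ (j\ge1).
\end{equation}
Let $t\le\zeta$. Write $\Delta=\Delta_1+\Delta_2$, where $\Delta_1$ is the part linear in $E$. Then $\Delta_1$ is tangent and $\nF{\Delta_2}\le Ct^2$. Let $y_{j,a}$ be the squared norm of row $a$ of $E_j$. Then $\|y_j\|_1\le Ct^2$ and $\|y_j\|_2\le Ct/\sqrt{d_j}$.

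A term of $\Delta_2$ involving only $E_0$ and one $E_j$ has squared entries at most $Ct^2y_{j,a}/d_{-j}$ on slice $a$. By (a), its squared empirical norm is at most $Ct^4$. Every other term involves two factors $E_j$ and $E_k$, and has squared entries at most $Cy_{j,a}y_{k,b}\,d_jd_k/d^*$. By (c), its squared empirical norm is at most
\[
C\frac{d_jd_k}n\,y_j^\top N^{jk}y_k\le C\|y_j\|_1\|y_k\|_1+C\zeta\sqrt{d_jd_k}\,\|y_j\|_2\|y_k\|_2\le C\zeta t^2 .
\]
With (b), this gives $\|\Delta\|_n\ge(t-Ct^2)/\sqrt2-C\sqrt\zeta\,t$. Fix $\zeta$ small enough. Then \eqref{eq:rsc} holds for all feasible $\W$.

\smallskip\noindent\textbf{Step 3: proof of (i).}
Let $\cE$ be the intersection of the events in Steps 1 and 2, which depends only on the positions. Let $\Xi$ be the supremum of $|\ip{\Z}{u_1\otimes\dots\otimes u_m}|$ over products in which one factor has Euclidean norm at most $1$ and the others are flat. Replacing the blocks in \eqref{eq:rep} one at a time shows that $|\ip\Z\Delta|\le Ct\,\Xi$ for every feasible $\W$.

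Up to a factor $2$, the supremum is attained with scaled sign vectors as the flat factors and a point of a $1/2$-net of the unit sphere as the remaining factor. There are at most $e^{Cd}$ such choices. Given positions satisfying (a), each resulting variable is sub-Gaussian with parameter $C\tau$. Hence $\E[\Xi^2\one_\cE]\le C\tau^2d$. By \eqref{eq:basic} and \eqref{eq:rsc}, $t\le C\Xi$ on $\cE$, which proves (i).

\smallskip\noindent\textbf{Step 4: proof of (ii).}
On the first half of the sample, let $\Xi_0$ be the analogous supremum with all factors flat. The preceding argument gives $\E\Xi_0^2\le C\eps^2$, and now it does not need (a). On the event of Step 1, if the minimizer has $t\ge\zeta$, then $t^2/4\le C(1+t)\Xi_0$. This forces $\Xi_0\ge c\zeta^2$. Markov's inequality gives the stated bound on $\bP(\cE)$.

On $\cE$, the ball $\mathbb B$ contains $\T$ and lies within distance $4\zeta$ of it. So $\delta_q=\nF{\W_q-\T}\le4\zeta$ for all $q$, and projecting onto $\mathbb B$ cannot increase the error. Before the projection, the error at step $q$ is
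\[
(\Id-P')(\W'-\T)+P'(\Z_{J_q}+\cR_{J_q}).
\]
Apply Lemma~\ref{lem:trim}, then \eqref{eq:inco} at $\W'$, and sum \eqref{eq:var} over an orthonormal basis of the range of $P'$. This gives
\[
\E[\delta_q^2\mid\text{past}]\le C\delta_{q-1}^4+\frac{Cd}{|J_q|}\big(\delta_{q-1}^2+\sigma^2d^*\big)
\le\tfrac14\delta_{q-1}^2+C2^{L-q}\tau^2d,
\]
provided $\zeta$ is small and $C_1$ is large. Iterating gives $\E[\delta_L^2\one_\cE]\le4^{-L}+C\tau^2d$. This argument used nothing about $\W_0$ except the definition of $\cE$. \qed

\subsection{Proof of Theorem~\ref{thm:lower}}

\noindent\textbf{Part (i).}
Let all coordinates of $w=(w_0,\dots,w_m)$ be independent with density $\cos^2(\pi x/2)$ on $[-1,1]$. This law is centered and log-concave, with variance $\nu\in(0,1)$ and Fisher information $\pi^2$. Put $\vartheta=\vs+b\tau w$ and $\T'=\Psi(\vartheta)$.

The blocks of $b\tau w$ have Frobenius norm at most $Cb\eps$. The rows of its factor blocks have norm at most $Cb\eps/\sqrt d$. Lemmas~\ref{lem:mom} and \ref{lem:stab} and Markov's inequality show that $\T'\in\N_M(\T)$ with probability at least $0.98$, when $M\ge Cb^m$.

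Let $h_j=\partial_jf(\vartheta)$, which does not depend on $w_j$. The terms of \eqref{eq:multi} are orthogonal under this prior, so
\[
\tau^2\,\E\nF{h_j}^2=\sum_{S\ni j}(\nu b^2)^{|S|-1}a_S^2 .
\]
By \eqref{eq:sgrad}, some $j$ has $\tau^2\E\nF{h_j}^2\ge c(s+b\rho)^2$. Apply the Carbery--Wright inequality to the polynomial $\nF{h_j}^2$, whose degree is at most $2m$. With probability at least $0.98$,
\begin{equation}\label{eq:h}
\tau\nF{h_j}\ge c(s+b\rho).
\end{equation}

Assume $\I\ne0$, and fix the blocks other than $w_j$ so that \eqref{eq:h} holds. For a small constant $a>0$, let $v=(a/b)\,h_j/\nF{h_j}$. Shifting $w_j$ by $v$ increases $f$ by exactly $a\tau\nF{h_j}$. It changes $\T'$ by at most $Ca\tau$ in Frobenius norm. The Kullback--Leibler divergence between the data laws under tensors $\T'$ and $\T''$ is $\nF{\T'-\T''}^2/(2\tau^2)$. So the shift changes the data law by at most $Ca$ in total variation. By the Fisher information bound, it changes the law of $w_j$ by at most $\pi a/2$.

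Let $Q$ be the joint law of $(w_j,\text{data})$, and let $Q'$ be the law of $(w_j+v,\text{data})$ under $Q$. The two bounds give $\mathrm{TV}(Q,Q')\le Ca\le0.06$. Let $\mathcal A$ be the set of pairs for which $|\check\theta-f(\vartheta)|<a\tau\nF{h_j}/2$. The pairs $(w_j,\text{data})$ and $(w_j+v,\text{data})$ cannot both lie in $\mathcal A$. Thus $Q(\mathcal A)+Q'(\mathcal A)\le1$, and $Q(\mathcal A)\le0.53$.

It follows that, with probability at least $0.98\cdot0.47-0.02>0.4$, we have both $\T'\in\N_M(\T)$ and an error of at least $c(s+b\rho)$. This proves (i).

\smallskip\noindent\textbf{Part (ii).}
We use the local asymptotic minimax theorem \cite[Theorem 3.11.5]{VW} in the following form. Suppose that for every $h\in\R$,
\[
\log\frac{dP_{n,h}}{dP_{n,0}}=hL_n-\frac{h^2}2+o_P(1),\qquad L_n\Rightarrow N(0,1),\qquad
\frac{\theta_n(h)-\theta_n(0)}{s_n}\to h .
\]
Then for any estimators, the supremum over finite $H\subset\R$ of $\liminf_n\max_{h\in H}P_{n,h}(|\check\theta-\theta_n(h)|>xs_n)$ is at least $2(1-\Phi(x))$.

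Let $\cH=\PT\I/\nF{\PT\I}$. By \eqref{eq:Pi} there is $E$ with $\nF{E_j}\le C$ and $\sum_j\partial_j\Psi(\vs)[E_j]=\cH$. Put $\T_h=\Psi(\vs+h\tau E)$. For fixed $h$, Lemmas~\ref{lem:mom} and \ref{lem:stab}, applied to this deterministic perturbation, give
\[
\ip{\T_h}{\I}=\theta+hs+O(\rho).
\]
They also show that $\T_h\in\N_M(\T)$ eventually, once $M$ is large in terms of $h$.

The difference $\Delta=\T_h-\T$ satisfies $\nF{\Delta-h\tau\cH}=O(\tau^2)$, and $\tau\le\eps\to0$. The log-likelihood ratio is therefore
\[
\tau^{-2}\Big(\ip\Z\Delta-\tfrac12\|\Delta\|_n^2\Big)=h\,\frac{\ip\Z\cH}\tau-\frac{h^2}2\|\cH\|_n^2+o_P(1).
\]
By \eqref{eq:inco}, $\|\cH\|_n^2$ has mean $1$ and variance at most $Cd/n\to0$, and $\ip\Z\cH/\tau\Rightarrow N(0,1)$. The cited theorem applies. \qed

\subsection{Proofs of Proposition~\ref{prop:n} and Corollary~\ref{cor:main}}

\begin{proof}[Proof of Proposition~\ref{prop:n}]
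Assume $d_1=d$ and put $k=n/d$. Let $\T_\omega=\lambda_0u_{\omega_1}/\sqrt{d^*}$, where $u_1,\dots,u_d$ are independent and uniform on $\{1,2\}$. Then $\T\in\Theta(4,1)$ and $\lambda\in[\lambda_0,2\lambda_0]$.

Let $Q$ be the number of unobserved slices in mode $1$. Then $\E Q\ge d4^{-k}\ge d^{0.3}$. The indicators are negatively correlated, so $\operatorname{Var}Q\le\E Q$. Hence $Q\ge d4^{-k}/2$ with probability at least $1/2$.

Condition on the data and on the values $u_a$ of the observed slices. Then $\theta$ is a constant plus $\lambda_0\sqrt{d^*}/d$ times a $\mathrm{Bin}(Q,1/2)$ variable. An open interval of length $\sqrt Q/4$ has probability at most $1/2$ under this binomial law. So, with probability at least $1/4$, any estimator errs by at least
\[
c\,2^{-k}\lambda_0\sqrt{d^*/d}=c\,2^{-k}\gamma_0\sqrt k\,\tau\nF\I .
\]
Now $k\ge1$ and $2^{-k}\ge\gamma_0^{-1/2}$. Also $\tau\le\lambda$, so $s+\rho\le C\tau\nF\I$ by \eqref{eq:rhoub}. The claim follows.
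\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
If $N\ge C_2d\log d$, use Theorem~\ref{thm:init}(i). Otherwise \eqref{eq:thr} forces $n\ge C_0d\log(2+\gamma)$. Then $e^{-cn/d}\le Cd/(n\gamma^2)=C\eps^2$, and Theorem~\ref{thm:init}(ii) applies. In both cases $A\le C$ and $p_0\le C(\eps^2+d/n)$. Parts (i) and (ii) now follow from Theorems~\ref{thm:exp} and \ref{thm:clt}.

For (iii), suppose first that $\rho/s\to0$. Uniformly over $\T'\in\N_M(\T)$, we have $\lambda(\T')/\lambda\to1$, $s(\T')/s\to1$ and $\rho(\T')/s\to0$. Part (ii), applied with $(4\mu,4\kappa)$, gives the uniform normal limit.

Conversely, suppose $\rho/s\ge a>0$ along a subsequence. For each fixed $b\ge1$, Theorem~\ref{thm:lower}(i) eventually gives a point of $\N_{Cb^m}(\T)$ at which the error is at least $cab\,s$ with probability at least $0.4$. For large $b$ this contradicts a uniform $N(0,1)$ limit.
\end{proof}

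\end{document}
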